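\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bb}{{\bf b}}
\newcommand{\bc}{{\bf c}}
\newcommand{\bk}{{\bf k}}
\newcommand{\be}{{\bf e}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\quinv}{\operatorname{quinv}}

\begin{document}

\title[$U_q(A^{(1)}_n)$-zero range process in lowest terms]
{Positive matrix product formula in lowest terms for
$\boldsymbol{U_q(A^{(1)}_n)}$-zero range process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}

We find the steady state of the $U_q(A^{(1)}_n)$-zero range process on a ring
in lowest terms, for every rank, system size and sector.
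We give a $q$-boson representation of the Zamolodchikov-Faddeev algebra with two
parameters at each site, evaluate its trace as a finite subtraction-free sum, and
determine the greatest common divisor of the resulting polynomials.
Once it is removed, they belong to $\Z_{\ge 0}[q,-\mu_1,\ldots,-\mu_L]$.
This proves a conjecture of Kuniba and Okado in its sharpest form.

\section{Introduction and main result}\label{sec:int}

A zero range process (ZRP) \cite{S,EH} is a Markov process of lattice particles
whose jump rates are read off from the site being left.
With one species, the standard models on a ring have a steady state of product form.
With several species they do not, and even a small system produces large
polynomials in the parameters.

The $U_q(A^{(1)}_n)$-ZRP was built in \cite{KMMO} from a stochastic $R$ matrix.
It has $n$ species on a ring of $L$ sites, a parameter $q$, and a parameter $\mu_i$
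at the site $i$. Any number of particles may jump together.
For $n=1$ it is the chipping model \cite{P}, and the limit $\mu_i\to0$
leads to the multispecies $q$-boson model \cite{T}.

Kuniba and Okado wrote its steady state probabilities $\PP(\sigma)$ as traces of
$q$-boson operators, first for $n=2$ \cite{KO1} and then for all $n$ \cite{KO2}.
Their traces are infinite sums, with values rational in $q$.
On the basis of examples they conjectured that some normalization achieves
\begin{equation}\label{conj}
\PP(\sigma)\in\Z_{\ge0}[q,-\mu_1,\ldots,-\mu_L]\quad\text{for all }\sigma.
\end{equation}
See \cite[after Ex.~5]{KO1}, \cite[Ex.~4]{KO2} and \cite[Sec.~3.1]{KM}.
As far as we know, this has remained open.
Ayyer, Mandelshtam and Martin \cite{AMM1,AMM2} later found a positive tableau formula
for the $q$-boson model with site dependent rates.
Aggarwal, Nicoletti and Petrov \cite{ANP} constructed stationary measures for a wide
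class of higher spin models as partition functions of queue vertex models.

Positivity need not survive division by a common factor, as
$1+q^3=(1+q)(1-q+q^2)$ shows. The strongest form of (\ref{conj}) is therefore the
one in which the $\PP(\sigma)$ have no common factor.
We prove this form and give the polynomials explicitly.

To state the result, let there be $m_a\ge1$ particles of species $a$ and put
$\ell_r=m_1+\cdots+m_r$, $\ell_0=0$.
A {\em tableau} is an array of sites
$f=(f_{r,p})_{1\le r\le n,\,1\le p\le\ell_r}$.
Column $p$ has species $a$ if $\ell_{a-1}<p\le\ell_a$.
Let $\sigma(f)$ be the configuration obtained by placing, for every $p$, a particle
of that species at the site $f_{n,p}$.
Let $\nu_{r,i}(f)$ be the number of entries $i$ in row $r$.
Write $I(j,i)=\{j+1,\ldots,i-1\}$ for the open cyclic interval, so that
$I(i,i)$ consists of all the sites but $i$. The statistic of \cite{AMM1} is
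\begin{equation}\label{quinv}
\quinv(f)=\#\{(r,p,p')\mid 1\le p<p'\le\ell_r,\
f_{r,p'}\in I(f_{r,p},f_{r-1,p})\},
\end{equation}
where $f_{r-1,p}$ is read as $1$ if $p>\ell_{r-1}$.
We attach two parameters $x_i,y_i$ to each site and set
$\langle x,y\rangle_k=\prod_{j=0}^{k-1}(x-q^jy)$. Our formula is
\begin{equation}\label{main}
\begin{split}
\Psi_m(\sigma|x,y)&:=\kappa_m\Tr\bigl(X_{\sigma_1}(x_1,y_1)\cdots X_{\sigma_L}(x_L,y_L)\bigr)\\
&\phantom{:}=\sum_{f:\,\sigma(f)=\sigma}q^{\quinv(f)}
\prod_{r=1}^n\prod_{i=1}^L\langle x_i,y_{i-n+r}\rangle_{\nu_{r,i}(f)} .
\end{split}
\end{equation}
Here $X_\alpha(x,y)$ is the $q$-boson operator (\ref{X}), and $\kappa_m$ is the
polynomial in $q$ given in (\ref{kappa}). We prove the following for all $n\ge1$ and $L\ge2$.
\begin{enumerate}
\item At $(x_i,y_i)=(\mu_i^{-1},1)$, the formula (\ref{main}) is the steady state of
the $U_q(A^{(1)}_n)$-ZRP. For general $y_i$ it gives the periodic steady state
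of the diagonally inhomogeneous model of Korotkikh \cite{Ko} placed on a ring.
\item If the indeterminates $\mu_i$ are not all the same, then (\ref{main})
multiplied by an explicit monomial satisfies (\ref{conj}) and is in lowest terms.
\item In the homogeneous case $(x_i,y_i)=(1,\mu)$, the greatest common divisor of
(\ref{main}) is $\prod_{r=1}^n(\mu;q)_{\lceil\ell_r/L\rceil}$, and the quotients
satisfy (\ref{conj}).
\item The sum of (\ref{main}) over $\sigma$ is a product of $n$ single species
partition functions. With (2) and (3), this gives the least common denominator
of the normalized probabilities.
\end{enumerate}

At $y=0$ the second line of (\ref{main}) is the formula of \cite[Th.~1.1]{AMM2},
whose normalizing sum is a modified Macdonald polynomial.
We show that this denominator cannot be reduced either, a question which we take from that paper.
The replacement of $x_i^k$ by $\langle x_i,y_j\rangle_k$ parallels
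superization \cite{HHL} and fusion \cite{GW} in Macdonald theory.
At $y_i=1$ our operators are conjugate to those of \cite{KO1,KO2}, from which we
borrow the nested structure. The second parameter makes a short direct proof possible,
so we do not rely on the theorems of these papers.
The statements on common factors come from an explicit left inverse of the map that adds a species.

Section \ref{sec:zrp} recalls the processes.
Section \ref{sec:ss} reduces the steady state problem to two quadratic relations.
Section \ref{sec:qb} realizes them by $q$-bosons (Theorem \ref{th:rep}) and
proves (\ref{main}) (Theorem \ref{th:tab}).
Section \ref{sec:low} determines the lowest terms (Theorem \ref{th:low}).
Section \ref{sec:sum} summarizes and says what is left open.

We write $(z)_k=(z;q)_k=\langle1,z\rangle_k$, and $\theta(\cdot)$ is the indicator
of a statement. For an array $\alpha$ of nonnegative integers we put
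$|\alpha|=\sum_a\alpha_a$, $(q)_\alpha=\prod_a(q)_{\alpha_a}$,
$\binom{|\alpha|}{\alpha}_q=(q)_{|\alpha|}/(q)_\alpha$ and
$z^\alpha=\prod_az_a^{\alpha_a}$.
Unit arrays are denoted by $\be_a$, and arrays are compared componentwise.
Sites $1,\ldots,L$ are read modulo $L$, and $L\ge 2$.
Infinite products stand for power series through the $q$-binomial theorem
\begin{equation}\label{qbin}
\frac{(yz)_\infty}{(xz)_\infty}=\sum_{k\ge0}\frac{\langle x,y\rangle_k}{(q)_k}z^k .
\end{equation}

\section{$U_q(A^{(1)}_n)$-zero range processes}\label{sec:zrp}

\subsection{Stochastic $R$ matrix}
For $\alpha,\beta,\gamma\in\Z_{\ge0}^n$ with $\gamma\le\beta$, set
\begin{gather}
\varphi(\alpha,\beta)=\sum_{a<a'}\alpha_a\beta_{a'},\qquad
g_\alpha(x,y)=\frac{\langle x,y\rangle_{|\alpha|}}{(q)_\alpha},\nonumber\\
\Phi(\gamma|\beta;x,w,y)=q^{\varphi(\beta-\gamma,\gamma)}\,
\frac{g_{\beta-\gamma}(x,w)\,g_\gamma(w,y)}{g_\beta(x,y)}.\label{Phi}
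\end{gather}
This is the function $\Phi_q(\gamma|\beta;\lambda,\mu)$ of \cite{KMMO,KO1} at
$\lambda=y/w$, $\mu=y/x$. Its values are the nonzero elements of the stochastic
$R$ matrix, and their sum over $\gamma\le\beta$ is $1$ \cite{KMMO}.

\subsection{Markov transfer matrix and discrete time process}
A configuration is a sequence $\sigma=(\sigma_1,\ldots,\sigma_L)$ in $\Z_{\ge0}^n$,
where $\sigma_{i,a}$ counts the particles of species $a$ at the site $i$.
In one time step the sites act independently, each sending a batch $\gamma_i$
to its right neighbor:
\begin{equation}\label{T}
T(w|x,y)|\beta_1,\ldots,\beta_L\rangle=\sum_{\gamma_i\le\beta_i}
\Bigl(\prod_{i=1}^L\Phi(\gamma_i|\beta_i;x_i,w,y_i)\Bigr)
|\ldots,\beta_i-\gamma_i+\gamma_{i-1},\ldots\rangle .
\end{equation}
This matrix preserves each {\em sector} $S(m)=\{\sigma\mid\sum_i\sigma_i=m\}$.
If $0<q<1$ and $0\le y_i<w<x_j$ for all $i,j$, then every batch has positive
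probability, so the restriction to a sector is an irreducible Markov matrix.

The transfer matrix $T(\lambda|\mu_1,\ldots,\mu_L)$ of the $U_q(A^{(1)}_n)$-ZRP
is the case $w=\lambda^{-1}$, $x_i=\mu_i^{-1}$, $y_i=1$.
For general $y$, let $(\pi y)_i=y_{i-1}$ and use $T(w|x,\pi^ty)$ at time $t$.
The parameters $y_i$ then run along the diagonals of space-time, as in \cite{Ko}.

\subsection{Continuous time processes}
For $\mu_1=\cdots=\mu_L=\mu$, the logarithmic derivatives of the transfer matrix at
$\lambda=1$ and $\lambda=\mu$ generate, up to constant factors, the right and left
moving processes of \cite[Sec.~3.4]{KMMO}.
For $y=0$ one has $T(w|x,0)=1+w\mathcal H+O(w^2)$, where $\mathcal H$ moves a particle
of species $a$ from $i$ to $i+1$ at the rate
$x_i^{-1}q^{\sigma_{i,1}+\cdots+\sigma_{i,a-1}}(1-q^{\sigma_{i,a}})/(1-q)$.
This is the process of \cite{AMM2} with the order of the species labels reversed.
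A vector that is independent of $w$ and fixed by $T$ is annihilated by these
generators, so they need no separate treatment.

\section{Steady states}\label{sec:ss}

\subsection{General remarks}
An absent species can be deleted, so we assume throughout that all $m_a\ge1$.
We look for a vector $|\Psi(x,y)\rangle=\sum_{\sigma\in S(m)}\Psi(\sigma|x,y)|\sigma\rangle$
with
\begin{equation}\label{stat}
T(w|x,y)|\Psi(x,y)\rangle=|\Psi(x,\pi y)\rangle .
\end{equation}
If the $y_i$ are equal, this is the steady state condition.
In general it makes $|\Psi(x,y)\rangle$ a steady state of the $L$-step evolution.

By irreducibility the steady state is unique up to a scalar, and this remains true
when the parameters are indeterminates.
It is {\em in lowest terms} if its components are polynomials over $\Z$ with
greatest common divisor $1$. Such a normalization is unique up to sign.
The sum of the components is then the least common denominator of the normalized
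probabilities.

\subsection{Matrix product construction}
We use a pair of relations, which describe the splitting of a site and the merging of two sites.

\begin{proposition}\label{pr:mp}
Let operators $X_\alpha(x,y)$ $(\alpha\in\Z_{\ge0}^n)$ satisfy
\begin{align}
X_{\beta-\gamma}(x,w)X_\gamma(w,y)&=\Phi(\gamma|\beta;x,w,y)X_\beta(x,y),\label{split}\\
\sum_{\gamma\le\alpha}X_\gamma(w,y)X_{\alpha-\gamma}(x,w)&=X_\alpha(x,y).\label{merge}
\end{align}
Assume that the trace is defined and cyclic on products of these operators whose
indices add up to $m$. Then
$\Tr(X_{\sigma_1}(x_1,y_1)\cdots X_{\sigma_L}(x_L,y_L))$ satisfies (\ref{stat}).
\end{proposition}

\begin{proof}
Apply (\ref{split}) at every site. The component $\sigma$ of the left side of
(\ref{stat}) becomes
\[
\sum\Tr\bigl(X_{\delta_1}(x_1,w)X_{\gamma_1}(w,y_1)\cdots
X_{\delta_L}(x_L,w)X_{\gamma_L}(w,y_L)\bigr),
\]
summed under the conditions $\gamma_{i-1}+\delta_i=\sigma_i$.
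Bring the last operator to the front. By (\ref{merge}), each pair
$X_{\gamma_{i-1}}(w,y_{i-1})X_{\delta_i}(x_i,w)$ sums to $X_{\sigma_i}(x_i,y_{i-1})$.
\end{proof}

Expanding one factor by (\ref{merge}) and then using (\ref{split}), we also obtain
\begin{align}
X_\alpha(x',y)X_\beta(x,y')&=\sum_{\gamma\le\alpha}
\Phi(\beta|\alpha+\beta-\gamma;x',x,y')X_\gamma(x,y)X_{\alpha+\beta-\gamma}(x',y'),\label{zf1}\\
X_\alpha(x,y')X_\beta(x',y)&=\sum_{\gamma\le\beta}
\Phi(\gamma|\alpha+\gamma;x,y',y)X_{\alpha+\gamma}(x,y)X_{\beta-\gamma}(x',y').\nonumber
\end{align}
At $y=y'=1$, (\ref{zf1}) is the Zamolodchikov-Faddeev algebra of \cite{KO1,KO2}.
The two relations exchange the $x$'s and the $y$'s separately.
Compare \cite{BM}, where the $R$ matrix with general spins and spectral parameter
is written as a sum of products of two $\Phi$'s.

\section{Matrix product formula for general $n$}\label{sec:qb}

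\subsection{$q$-boson realization}
Let $\mathcal B$ be the algebra over $\mathbb Q(q)$ with the relations
\[
\bk\bb=q\bb\bk,\qquad \bc\bk=q\bk\bc,\qquad \bb\bc=1-\bk,\qquad \bc\bb=1-q\bk .
\]
It acts on the Fock space with basis $|j\rangle$ $(j\ge0)$ by
$\bb|j\rangle=|j+1\rangle$, $\bc|j\rangle=(1-q^j)|j-1\rangle$ and
$\bk|j\rangle=q^j|j\rangle$.
Take mutually commuting copies $\mathcal B_{r,a}$ for $1\le a<r$, and call $r$ the level.
For $\alpha\in\Z_{\ge0}^r$ put, as in \cite{KO2},
\[
K^{(r)}_\alpha=\prod_{a<r}\bk_{r,a}^{\alpha_{a+1}+\cdots+\alpha_r}\bc_{r,a}^{\alpha_a},
\qquad\text{so that}\quad
K^{(r)}_\alpha K^{(r)}_\beta=q^{\varphi(\alpha,\beta)}K^{(r)}_{\alpha+\beta}.
\]
Define
\[
E_r=\sum_{a=1}^rK^{(r)}_{\be_a}\bb_{r+1,a},\qquad
A_r(x)=\frac1{(xE_1)_\infty}\frac1{(xE_2)_\infty}\cdots\frac1{(xE_r)_\infty},\qquad A_0(x)=1 .
\]

\begin{theorem}\label{th:rep}
For every $n\ge1$, the power series in $x,y$
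\begin{equation}\label{X}
X_\alpha(x,y)=X^{(n)}_\alpha(x,y)=g_\alpha(x,y)\,A_{n-1}(x)\,K^{(n)}_\alpha\,A_{n-1}(y)^{-1}
\end{equation}
satisfy (\ref{split}) and (\ref{merge}).
\end{theorem}

The proof is in Section \ref{ss:p1}. Only the $n(n-1)/2$ bosons of level at most $n$
enter (\ref{X}). For $n=2$ we have
$X_\alpha(x,y)=g_\alpha(x,y)(x\bb)_\infty^{-1}\bk^{\alpha_2}\bc^{\alpha_1}(y\bb)_\infty$.
Conjugation by $(\bb)_\infty$ at $(x,y)=(\mu^{-1},1)$ gives \cite[Th.~8]{KO1}.

\subsection{Steady state probability}
We first check the assumption on the trace in Proposition \ref{pr:mp}.
Take $0<q<1$ and define $\Tr$ as the sum of the diagonal elements on the tensor
product of the Fock spaces of level at most $n$.
Expand a product of operators (\ref{X}), with indices adding up to $m$, into monomials
in the $K^{(n)}_\alpha$ and the summands of the $E_r$.
Let $t_{r,a}$ be the number of factors $K^{(r)}_{\be_a}\bb_{r+1,a}$ in a monomial,
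and put $t_{n,a}=m_a$.
In $\mathcal B_{r,a}$ the monomial has $t_{r,a}$ letters $\bc$ and $t_{r-1,a}$ letters $\bb$.
Its diagonal therefore vanishes unless $t_{r,a}=m_a$ for all $a\le r\le n$.
Only finitely many monomials remain, and each contains every $\bk_{r,a}$ because
$t_{r,r}=m_r\ge1$. With the $|j\rangle$ orthonormal, $\bk$ is of trace class and
$\bb,\bc$ are bounded. Hence the trace converges and may be rotated at any letter.
It is a homogeneous polynomial in the site parameters of degree
$d=\ell_1+\cdots+\ell_n$.

Define $\Psi_m$ by the first line of (\ref{main}) with
\begin{equation}\label{kappa}
\kappa_m=\prod_{r=1}^n\Bigl((q)_{\ell_r}\prod_{a=1}^{r-1}(1-q^{\ell_r-\ell_a})\Bigr),
\end{equation}
and introduce the single species partition function
\begin{equation}\label{Z}
\cZ_\ell(x,y)=\sum_{\nu\in\Z_{\ge0}^L,\,|\nu|=\ell}\binom{\ell}{\nu}_q
\prod_{i=1}^L\langle x_i,y_i\rangle_{\nu_i}
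=(q)_\ell\,[z^\ell]\prod_{i=1}^L\frac{(y_iz)_\infty}{(x_iz)_\infty}.
\end{equation}

\begin{theorem}\label{th:tab}
The vector $\Psi_m$ satisfies (\ref{stat}) and is given by the second line of (\ref{main}).
In particular $\Psi_m(\sigma|x,y)\in\Z_{\ge0}[q,x_1,\ldots,x_L,-y_1,\ldots,-y_L]$.
For every $\nu\in\Z_{\ge0}^L$ with $|\nu|=|m|$,
\begin{equation}\label{marg}
\sum_{\sigma\in S(m):\,|\sigma_i|=\nu_i\ \forall i}\Psi_m(\sigma|x,y)=
\binom{|m|}{\nu}_q\prod_{i=1}^L\langle x_i,y_i\rangle_{\nu_i}
\prod_{r=1}^{n-1}\cZ_{\ell_r}(x,y),
\end{equation}
and consequently
\begin{equation}\label{sum}
\sum_{\sigma\in S(m)}\Psi_m(\sigma|x,y)=\prod_{r=1}^n\cZ_{\ell_r}(x,y).
\end{equation}
\end{theorem}

The proof is in Section \ref{ss:p2}.
In the homogeneous case, the ratio of (\ref{marg}) for $\nu=(|m|-k)\be_1+k\be_j$
and for $\nu=|m|\be_1$ gives the identity conjectured in \cite[Ex.~11]{KO1}.
That identity can also be seen by forgetting the species.

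\begin{example}
Take $L=2$ and $m=(1,1)$, and write a local state as the list of its particles.
Each configuration has two tableaux, and
\begin{align*}
\Psi_m(\emptyset,12)&=(x_2-y_2)(x_2-qy_2)\bigl((x_1-y_2)+(x_2-y_1)\bigr),\\
\Psi_m(1,2)&=(x_1-y_1)(x_2-y_2)\bigl(q(x_1-y_2)+(x_2-y_1)\bigr).
\end{align*}
Setting $(x_i,y_i)=(\mu_i^{-1},1)$ and multiplying by $(\mu_1\mu_2)^3$ recovers
\cite[Ex.~4]{KO1}.
\end{example}

\subsection{Proof of Theorem \ref{th:rep}}\label{ss:p1}
The relation (\ref{split}) is immediate from (\ref{Phi}) and the product rule for
$K^{(n)}_\alpha$. For (\ref{merge}), write $\bb_{r+1}^\alpha=\prod_a\bb_{r+1,a}^{\alpha_a}$.
The summands of $E_r$ $q$-commute, so the $q$-multinomial theorem gives
$E_r^k=\sum_{|\alpha|=k}\binom k\alpha_qK^{(r)}_\alpha\bb_{r+1}^\alpha$.
With (\ref{qbin}) this yields
\begin{equation}\label{gen}
\sum_{\alpha\in\Z_{\ge0}^r}X^{(r)}_\alpha(x,y)\,\bb_{r+1}^\alpha=A_r(x)A_r(y)^{-1}.
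\end{equation}
Thus (\ref{merge}) is the coefficient of $\bb_{n+1}^\alpha$ in
\[
A_n(w)A_n(y)^{-1}A_n(x)A_n(w)^{-1}=A_n(x)A_n(y)^{-1},
\]
and it follows from Lemma \ref{le:comm} below.
We begin with a twisted form of the $q$-Serre relations.
The argument is the one behind Feigin's homomorphism to a quantum torus (see \cite{B}).

\begin{lemma}\label{le:serre}
The element $D=E_{r+1}E_r-qE_rE_{r+1}$ commutes with $E_r$ and $E_{r+1}$.
\end{lemma}

\begin{proof}
Embed $\mathcal B$ in the algebra generated by $\bb^{\pm1},\bk$ with
$\bk\bb=q\bb\bk$, by $\bc\mapsto\bb^{-1}(1-\bk)$.
This is injective, since the spanning monomials $\bk^s\bb^j$ $(j\ge0)$ and
$\bk^s\bc^j$ $(j\ge1)$ have linearly independent images.
Omitting the level $r+1$ from the notation, put for $a\le r$
\[
\xi_a=K^{(r)}_{\be_a}\bb_a,\qquad
\eta_a=\bk_1\cdots\bk_{a-1}\bb_a^{-1}\bb_{r+2,a},\qquad \eta_a'=-\eta_a\bk_a,
\]
and put $\eta_{r+1}=\bk_1\cdots\bk_r\bb_{r+2,r+1}$.
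Then $E_r$ is the sum of the $\xi$'s, and $E_{r+1}$ is the sum of the $\eta$'s,
primed ones included. Order these elements by
\[
\eta_1\prec\xi_1\prec\eta_1'\prec\eta_2\prec\xi_2\prec\eta'_2\prec\cdots\prec\eta_{r+1}.
\]
If $u\prec v$ are both $\xi$'s or both $\eta$'s, then $uv=qvu$.
An $\eta$ contains $\bk_a$ exactly when $\xi_a\prec\eta$.
So $\eta\xi=\xi\eta$ for $\eta\prec\xi$, and $\eta\xi=q\xi\eta$ for $\xi\prec\eta$.
It follows that $D=(1-q)\sum_{\eta\prec\xi}\eta\xi$.

Fix $\eta$ and let $S=\sum_{\xi\succ\eta}\xi$. Then $\eta S$ commutes with $S$.
It also commutes with each $\xi\prec\eta$, because $\eta\xi=q\xi\eta$ and
$S\xi=q^{-1}\xi S$. Hence $[D,E_r]=0$.
Next fix $\xi$ and let $S'=\sum_{\eta\prec\xi}\eta$. Then $S'\xi$ commutes with $S'$.
It also commutes with each $\eta\succ\xi$, because $S'\eta=q\eta S'$ and
$\xi\eta=q^{-1}\eta\xi$. Hence $[D,E_{r+1}]=0$.
\end{proof}

\begin{lemma}\label{le:comm}
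$A_r(x)A_r(y)=A_r(y)A_r(x)$ for all $r$.
\end{lemma}

\begin{proof}
Write $a_j(x)=1/(xE_j)_\infty$. For $E=E_j$ and $E'=E_{j+1}$ we have
\[
a_j(x)a_{j+1}(x)=\sum_{k\ge0}\frac{x^kP_k}{(q)_k},\qquad
P_k=\sum_{i=0}^k\frac{(q)_k}{(q)_i(q)_{k-i}}E^iE'^{\,k-i}.
\]
Lemma \ref{le:serre} gives $E'E^i=q^iE^iE'+\frac{1-q^i}{1-q}DE^{i-1}$, and therefore
\[
(E+E')P_k=P_{k+1}+\frac{1-q^k}{1-q}DP_{k-1}.
\]
Every $P_k$ is thus a polynomial in the commuting elements $E+E'$ and $D$.
This shows that $a_j(x)a_{j+1}(x)a_j(y)a_{j+1}(y)$ is symmetric in $x$ and $y$.

We pass from two factors to $r$ factors by a standard induction (cf.\ \cite{BF}).
The cases $r=0,1$ are clear. For $r\ge2$, the element $E_r$ involves only the levels
$r$ and $r+1$, so it commutes with $A_{r-2}(y)$. Consequently
\[
A_r(x)A_r(y)=\bigl(A_{r-1}(x)A_{r-1}(y)\bigr)
\bigl(a_{r-1}(x)a_{r-1}(y)\bigr)^{-1}
\bigl(a_{r-1}(x)a_r(x)a_{r-1}(y)a_r(y)\bigr).
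\]
Each of the three factors is symmetric in $x$ and $y$.
\end{proof}

\subsection{Proof of Theorem \ref{th:tab}}\label{ss:p2}
Proposition \ref{pr:mp} and Theorem \ref{th:rep} give (\ref{stat}).
To evaluate the trace, put $U_{s,p}=\bk^s\bc^p/(q)_p$, with $U_{s,p}=0$ for $p<0$.
From $\bc^p\bb=(1-q^p\bk)\bc^{p-1}$ and $\bb\bc^p=(1-\bk)\bc^{p-1}$ we get
\begin{align}
U_{s,p}\,\bb&=q^{s+p}\,\bb\,U_{s,p}+U_{s,p-1},\label{U1}\\
U_{s,p}\,\bb&=q^{s}\,\bb\,U_{s,p}+U_{s+1,p-1}.\label{U2}
\end{align}
The first relation will give positivity, and the second will give coprimality.
For $\rho,\alpha,\tau\in\Z_{\ge0}^L$ with $|\rho|=s\ge1$ and $|\alpha|=|\tau|=p$, define
\[
N_\rho(\alpha|\tau)=(q^s)_{p+1}
\Tr\bigl(\bb^{\tau_1}U_{\rho_1,\alpha_1}\cdots\bb^{\tau_L}U_{\rho_L,\alpha_L}\bigr),
\]
the trace being over a single Fock space.
A sequence of sites has {\em content} $\alpha$ if each $i$ occurs $\alpha_i$ times.

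\begin{lemma}\label{le:wick}
Let $i_1,\ldots,i_p$ be a sequence of sites of content $\tau$. The sum
\begin{equation}\label{wick}
\sum_{j_1,\ldots,j_p}\ \prod_{t=1}^p
q^{\sum_{h\in I(j_t,i_t)}\rho_h+\#\{t'>t\,\mid\,j_{t'}\in I(j_t,i_t)\}}
\end{equation}
over the sequences of content $\alpha$ equals $N_\rho(\alpha|\tau)$ if $\rho\ne0$,
and equals $\binom p\alpha_q$ if $\rho=0$.
\end{lemma}

\begin{proof}
For $p=0$ all three quantities are $1$, since $\Tr\bk^s=(1-q^s)^{-1}$.
Let $p\ge1$, $i=i_1$ and $\rho\neq0$.
Carry one $\bb$ from $\bb^{\tau_i}$ to the left once around the trace, using (\ref{U1}).
Such a computation is familiar from exclusion processes \cite{PEM}.
The $\bb$ is either absorbed at a site $j$ after passing the sites in $I(j,i)$,
or it comes back with the factor $q^{s+p}$.
Since $(q^s)_{p+1}=(q^s)_p(1-q^{s+p})$, we obtain
\[
N_\rho(\alpha|\tau)=\sum_{j:\,\alpha_j\ge1}q^{\sum_{h\in I(j,i)}(\rho_h+\alpha_h)}
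N_\rho(\alpha-\be_j|\tau-\be_i).
\]
The sum (\ref{wick}) obeys the same recursion. To see this, fix $j_1=j$ and note that
$j\notin I(j,i)$. For $\rho=0$ the recursion is solved by $\binom p\alpha_q$, because
of the telescoping identity
$\sum_jq^{\sum_{h\in I(j,i)}\alpha_h}(1-q^{\alpha_j})=1-q^p$.
\end{proof}

For a configuration $\sigma$, write $\sigma^a=(\sigma_{1,a},\ldots,\sigma_{L,a})$ and
$\sigma^{>a}=\sigma^{a+1}+\cdots+\sigma^n$. Let $n\ge2$ and $\bar m=(m_1,\ldots,m_{n-1})$.
Rotate the trace in (\ref{main}) so that $A_{n-1}(y_{i-1})^{-1}A_{n-1}(x_i)$ stands to
the left of each $K^{(n)}_{\sigma_i}$. By Lemma \ref{le:comm} and (\ref{gen}), this factor is
$\sum_{\tau_i}X^{(n-1)}_{\tau_i}(x_i,y_{i-1})\bb_n^{\tau_i}$.
The trace now splits into one over the levels below $n$ and one over each
$\mathcal B_{n,a}$. The latter vanishes unless $|\tau^a|=m_a$. Since
\[
\kappa_m/\kappa_{\bar m}=(q)_{m_n}\prod_{a<n}(q^{\ell_n-\ell_a})_{m_a+1},
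\]
we arrive at
\begin{equation}\label{rec}
\Psi_m(\sigma|x,y)=\Bigl(\prod_{i=1}^L\langle x_i,y_i\rangle_{|\sigma_i|}\Bigr)
\binom{m_n}{\sigma^n}_q\sum_{\tau\in S(\bar m)}
\Bigl(\prod_{a<n}N_{\sigma^{>a}}(\sigma^a|\tau^a)\Bigr)\Psi_{\bar m}(\tau|x,\pi y).
\end{equation}
For $n=1$ the same formula holds with the sum replaced by $1$.

The tableau sum in (\ref{main}) also satisfies (\ref{rec}).
Fix the rows $1,\ldots,n-1$, and let $\tau$ be the configuration they define.
Their weight is the one they have in the tableau sum for $\bar m$ with parameters $(x,\pi y)$.
In row $n$, the triples $(n,p,p')$ of (\ref{quinv}) with $p$ of species $a$ depend on the
higher species only through $\sigma^{>a}$, and not at all on the lower ones.
The sum over row $n$ with $\sigma(f)=\sigma$ therefore factorizes over the species.
The factor for species $a$ is (\ref{wick}) with $\rho=\sigma^{>a}$, $\alpha=\sigma^a$,
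and the $i_t$ taken from row $n-1$ with the convention of (\ref{quinv}).
By Lemma \ref{le:wick} it is $N_{\sigma^{>a}}(\sigma^a|\tau^a)$ for $a<n$ and
$\binom{m_n}{\sigma^n}_q$ for $a=n$. Induction on $n$ proves (\ref{main}).

Finally, apply the case $\rho=0$ of Lemma \ref{le:wick} to an entire row.
Whatever row $r-1$ is, the sum over the rows $r$ of content $\nu$ of the power of $q$
counting the triples $(r,p,p')$ equals $\binom{\ell_r}{\nu}_q$.
Sum over the rows in the order $n,n-1,\ldots,1$.
As (\ref{Z}) is symmetric in $y_1,\ldots,y_L$, the shifts of $y$ have no effect, and
(\ref{marg}) and (\ref{sum}) follow. \qed

\section{Steady states in lowest terms}\label{sec:low}

\subsection{Statement}

\begin{theorem}\label{th:low}
Let $L\ge2$, let all $m_a\ge1$, and put $d=\ell_1+\cdots+\ell_n$.

{\rm(i)} Let $\mu_1,\ldots,\mu_L$ be indeterminates, possibly with repetitions but not
all the same. Let $\Pi$ be the product of $-\mu$ over the distinct ones. Then
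\[
\PP(\sigma)=(-\Pi)^d\,\Psi_m(\sigma|x,y)\big|_{x_i=\mu_i^{-1},\,y_i=1}
\]
is the steady state in lowest terms, and $\PP(\sigma)\in\Z_{\ge0}[q,-\mu_1,\ldots,-\mu_L]$.

{\rm(ii)} For $\mu_1=\cdots=\mu_L=\mu$, the steady state in lowest terms is
\[
\PP(\sigma)=\Psi_m(\sigma|x,y)\big|_{x_i=1,\,y_i=\mu}\Big/
\prod_{r=1}^n(\mu)_{\lceil\ell_r/L\rceil},
\]
and $\PP(\sigma)\in\Z_{\ge0}[q,-\mu]$.

{\rm(iii)} The $\Psi_m(\sigma|x,y)$ have greatest common divisor $1$ in $\Z[q,x,y]$.
So do the $\Psi_m(\sigma|x,0)$ in $\Z[q,x]$.
\end{theorem}

In each case (\ref{sum}), with the same specialization and scalar factor, is the least
common denominator. In (iii) with $y=0$ it is the modified Macdonald polynomial
$\widetilde H_\Lambda(x;1,q)$ of \cite{AMM2}, where $\Lambda$ is the partition conjugate to
$(\ell_n,\ldots,\ell_1)$.

\begin{example}
Take $L=2$, $m=(1,1,1)$, $(x_i,y_i)=(1,\mu)$ and $\sigma=(2,13)$, so that row $3$ is
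$(2,1,2)$. Let row $2$ be $(1,1)$, $(2,2)$, $(1,2)$ or $(2,1)$.
The triples in row $3$ contribute $q$, $q$, $1$ and $q^2$, respectively.
The weight of rows $1$ and $2$, summed over row $1$, is $2(\mu)_1(\mu)_2$ in the first
two cases and $(1+q)(1-\mu)^3$ in the last two.
Multiplying by $(\mu)_1(\mu)_2$ for row $3$ and dividing by $(\mu)_1^2(\mu)_2$, we find
\[
\PP(2,13)=(1-\mu)\bigl(1+5q+q^2+q^3-\mu(1+q+5q^2+q^3)\bigr),
\]
in agreement with \cite[Ex.~4]{KO2}.
\end{example}

\subsection{Lowering the rank}
The matrix $N_\rho$ has entries in $\Z[q]$ by Lemma \ref{le:wick}. We now invert it.
For $\rho,\beta\in\Z_{\ge0}^L$ define $M_\rho(\tau|\beta)\in\Z[q]$ by
\[
\sum_\tau M_\rho(\tau|\beta)z^\tau=\prod_{i=1}^L\langle z_{i+1},q^{\rho_i}z_i\rangle_{\beta_i}.
\]

\begin{lemma}\label{le:inv}
Let $|\rho|=s\ge1$. As square matrices indexed by the arrays of sum $p$, we have
$N_\rho M_\rho=M_\rho N_\rho=(q^s)_p\,\mathrm{id}$.
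\end{lemma}

\begin{proof}
Consider the linear functional
$z^\tau\mapsto\Tr(\bb^{\tau_1}U_{\rho_1,\alpha_1}\cdots\bb^{\tau_L}U_{\rho_L,\alpha_L})$.
Multiplication by $z_i$ inserts $\bb$ on the left of $U_{\rho_i,\alpha_i}$, and
multiplication by $z_{i+1}$ inserts it on the right.
By (\ref{U2}), the factor $z_{i+1}-q^{\rho_i+j}z_i$ turns $U_{\rho_i+j,\alpha_i-j}$ into
$U_{\rho_i+j+1,\alpha_i-j-1}$. Using this for $j=0,\ldots,\beta_i-1$ and all $i$, we get
\[
\sum_\tau N_\rho(\alpha|\tau)M_\rho(\tau|\beta)=(q^s)_{p+1}
\Tr\bigl(U_{\rho_1+\beta_1,\alpha_1-\beta_1}\cdots U_{\rho_L+\beta_L,\alpha_L-\beta_L}\bigr).
\]
This vanishes unless $\beta\le\alpha$, which forces $\beta=\alpha$ as $|\alpha|=|\beta|$.
In that case it is $(q^s)_{p+1}\Tr\bk^{s+p}=(q^s)_p$.
The product in the other order follows because the matrices are square.
\end{proof}

\begin{proposition}\label{pr:nz}
Let $q,x_i,y_i$ lie in an arbitrary field. Suppose that $(q)_{|m|-1}\ne0$ and that
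$\langle x_i,y_{i-n+r}\rangle_{\ell_r}\ne0$ for all $i$ and all $1\le r\le n$.
Then $\Psi_m(\sigma|x,y)\ne0$ for some $\sigma$.
\end{proposition}

\begin{proof}
For $n=1$, put all the particles at one site. For $n\ge2$ we claim that, for every
$\tau\in S(\bar m)$,
\begin{equation}\label{lower}
\sum_{\sigma\in S(m):\,\sigma^n=m_n\be_1}
\Bigl(\prod_{a<n}M_{\sigma^{>a}}(\tau^a|\sigma^a)\Bigr)
\frac{\Psi_m(\sigma|x,y)}{\prod_i\langle x_i,y_i\rangle_{|\sigma_i|}}
=(q^{m_n})_{\ell_{n-1}}\Psi_{\bar m}(\tau|x,\pi y).
\end{equation}
Substitute (\ref{rec}), in which $\binom{m_n}{\sigma^n}_q=1$, and call its summation
variable $\tilde\tau$. The array $\sigma^1$ occurs only in the factors with $a=1$.
By Lemma \ref{le:inv}, the sum over it is
$(q^{\ell_n-\ell_1})_{m_1}\theta(\tau^1=\tilde\tau^1)$, which is independent of
$\sigma^2,\ldots,\sigma^n$. We may then sum over $\sigma^2$ in the same way, and so on.
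The constants multiply to
$\prod_{a<n}(q^{\ell_n-\ell_a})_{m_a}=(q^{m_n})_{\ell_{n-1}}$, which proves (\ref{lower}).

The ratio in (\ref{lower}) is a polynomial by (\ref{rec}). So (\ref{lower}) is an
identity over $\Z$ and holds in any field.
Its constant divides $(q)_{|m|-1}$, and the hypotheses pass to $(\bar m,x,\pi y)$.
The assertion follows by induction on $n$.
\end{proof}

For the $U_q(A^{(1)}_n)$-ZRP the hypotheses read $(q)_{|m|-1}\neq0$ and
$(\mu_i)_{|m|}\ne0$. The second only says that the denominators in the transfer matrix
do not vanish. The first cannot simply be dropped: at $q=1$ and $n\ge2$, every component
of (\ref{main}) is divisible by $\sum_i(x_i-y_i)$.

\subsection{Proof of Theorem \ref{th:low}}
Let $Q_\ell(\mu)\in\Z[q,\mu]$ denote $\cZ_\ell$ at $x_i=1$, $y_i=\mu$. Thus
\[
Q_\ell(\mu)=(q)_\ell\,[z^\ell]F(z),\qquad
F(z)=\Bigl(\frac{(\mu z)_\infty}{(z)_\infty}\Bigr)^L
=\exp\sum_{k\ge1}\frac{L(1-\mu^k)}{k(1-q^k)}z^k .
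\]

\begin{lemma}\label{le:Q}
No cyclotomic polynomial in $q$ divides $Q_\ell$.
For $j\ge0$, the multiplicity of $1-q^j\mu$ in $Q_\ell$ is $\theta(\ell>jL)$.
\end{lemma}

\begin{proof}
Expanding the exponential gives a sum over the partitions $\omega$ of $\ell$,
\[
Q_\ell=\sum_{\omega}c_\omega\frac{(q)_\ell}{\prod_t(1-q^{\omega_t})}
\prod_t(1-\mu^{\omega_t}),
\]
with positive rational numbers $c_\omega$.
Let $q$ tend to a root of unity of order $e$, and write $\ell=ue+v$ with $0\le v<e$.
The numerator $(q)_\ell$ has a zero of order $u$.
So the terms with nonzero limit are those in which $\omega$ consists of $u$ parts $e$
and a partition of $v$, and no term diverges.
Exactly one of these partitions has the smallest number of parts.
Its term alone has the lowest order of vanishing at $\mu=1$, so the limit of $Q_\ell$ is
not the zero polynomial.

For the second claim take $0<q<1$. At $\mu=q^{-j}$ the series $F$ is the polynomial
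$F_j(z)=(q^{-j}z)_j^L$ of degree $jL$. Its roots are positive, so none of its
coefficients up to that degree vanishes. Hence $Q_\ell(q^{-j})=0$ if and only if $\ell>jL$.
In that case $[z^\ell]\bigl(F_j(z)\frac{az}{1-az}\bigr)=a^\ell F_j(1/a)$ for $a\neq0$.
Since $\mu\,\partial_\mu F=-LF\sum_{k\ge0}\frac{\mu q^kz}{1-\mu q^kz}$, we obtain
\[
[z^\ell]\,\mu\,\partial_\mu F\big|_{\mu=q^{-j}}=-L\sum_{k\ge0}q^{(k-j)\ell}(q^{-k})_j^L .
\]
The series converges because $\ell>jL$. Its terms vanish for $k<j$, and for $k\ge j$
they are nonzero with the common sign $(-1)^{jL}$. The zero is therefore simple.
\end{proof}

The vectors in (i) and (ii) are steady states by Theorem \ref{th:tab} and the
homogeneity of $\Psi_m$. We check their positivity term by term in (\ref{main}).
In (i), a term is a power of $q$ times $d$ factors
$\mu_i^{-1}-q^j=-((-\mu_i)^{-1}+q^j)$.
Multiplication by $(-\Pi)^d$ removes the sign and the denominators.
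In (ii), every row $r$ has a site $i$ with $\nu_{r,i}\ge t:=\lceil\ell_r/L\rceil$, and
$(\mu)_{\nu_{r,i}}/(\mu)_t=(q^t\mu)_{\nu_{r,i}-t}\in\Z_{\ge0}[q,-\mu]$.
The same argument shows that $(\mu)_{\lceil\ell/L\rceil}$ divides $Q_\ell$.

It remains to exclude a common factor. Let $R$ be the polynomial ring over $\Z$ in
question, and suppose that an irreducible $P\in R$ divides all the components.
Then $P$ divides their sum, which is given by (\ref{sum}).
Moreover all the components vanish in the field of fractions of $R/(P)$, to which we
can apply Proposition \ref{pr:nz}.

In case (iii), the proposition shows that $P$ divides $(q)_{|m|-1}$ or some
$x_i-q^jy_k$ (some $x_i$, if $y=0$). As $L\ge2$, there is a variable $x_{i'}$ that does not
occur in $P$. But $P$ divides some $\cZ_{\ell_r}$, which is monic in $x_{i'}$.
This is impossible.

In case (ii), the proposition shows that $P$ is, up to sign, a cyclotomic polynomial in
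$q$ or some $1-q^j\mu$. Also $P$ divides $Q_\ell/(\mu)_{\lceil\ell/L\rceil}$ for some
$\ell=\ell_r$. Since $j<\lceil\ell/L\rceil$ is equivalent to $\ell>jL$, this contradicts
Lemma \ref{le:Q}.

In case (i), $P$ divides the polynomial
$G=\Pi^\ell\cZ_\ell|_{x_i=\mu_i^{-1},\,y_i=1}$ for some $\ell=\ell_r$.
Setting any one indeterminate $\mu_k$ to $0$ in $G$ leaves, up to sign, a monomial in
the others times $\sum_\nu\binom\ell\nu_q\ne0$.
Here $\nu$ runs over the arrays of sum $\ell$ supported on the sites that carry $\mu_k$.
Hence $P\ne\pm\mu_k$. Choosing $\mu_k$ different from $\mu_i$, we also see that
$P\ne\pm(1-q^j\mu_i)$. The $\mu_i$ are thus invertible in the field, and the proposition
shows that $P$ is cyclotomic up to sign. Setting all the $\mu_i$ equal to $\mu$ turns $G$
into $\pm Q_\ell(\mu)$ times a power of $\mu$, and we again contradict Lemma \ref{le:Q}. \qed

\section{Summary and discussion}\label{sec:sum}

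We have given a matrix product formula with two parameters at each site for all $n$
(Theorem \ref{th:rep}), evaluated it as a finite positive sum (Theorem \ref{th:tab}),
and reduced it to lowest terms (Theorem \ref{th:low}).
The conjecture (\ref{conj}) follows for both the inhomogeneous and the homogeneous process.

In the stochastic regime of Section \ref{sec:zrp} every term of (\ref{main}) is positive,
so the formula defines a random tableau that projects to the steady state.
The last paragraph of Section \ref{ss:p2} shows that the contents of its rows are
independent, each following a single species steady state.
By (\ref{gen}) and Lemma \ref{le:comm}, the joint law of the sites $1,\ldots,k$ is
symmetric in $x_{k+1},\ldots,x_L$ and, separately, in $y_{k+1},\ldots,y_L$.
For $y=0$ this is \cite[Th.~1.2]{AMM2}.

Theorem \ref{th:low} treats $q$ and the site parameters as indeterminates, and a further
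specialization may create new common factors.
For the homogeneous model at $\mu=0$, Proposition \ref{pr:nz} confines them to cyclotomic
polynomials in $q$, but we have not determined whether any occur.
At the finite spin points $\mu=q^{-k}$ with $k<|m|$ the proposition gives no information.
The case $k=1$ is the multispecies asymmetric exclusion process, whose denominators are
studied in \cite{M}. We leave the lowest terms at these points open.

\end{document}
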